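\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pt}{\mathbf{a}}

\title[Jack-deformed Young diagrams, one box at a time]
{Limit theorems for Jack-deformed \\ random Young diagrams, \\ one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the law of large numbers and the central limit theorem of
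Dołęga and Śniady for random Young diagrams defined by Jack characters, in full
generality, the double scaling limit included. Both follow from an exponential formula
obtained by building a diagram one box at a time. Of Jack polynomials we use only
the orthogonality, the eigenvalues of the Laplace--Beltrami operator, and the fact
that multiplication by $p_1$ adds a box.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random Young diagrams}
A \emph{partition} of $n$, or a \emph{Young diagram} with $n$ boxes, is a way of writing
$n=\pi_1+\dots+\pi_\ell$ with integers $\pi_1\geq\dots\geq\pi_\ell>0$. We put
$|\pi|=n$, $\ell(\pi)=\ell$ and $\|\pi\|=n-\ell$. We also put $z_\pi=\prod_i m_i!\,i^{m_i}$,
where $m_i$ counts the parts equal to $i$.

A representation of a symmetric group defines a random Young diagram, the label of a random
irreducible component. If the character approximately factorizes, this diagram has a
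limit shape, as shown by Biane \cite{Bia01}, and Gaussian fluctuations, as shown by
Śniady \cite{Sni06}. Dołęga and Śniady \cite{DS19} extended both results to a
deformation based on Jack polynomials, which is a discrete relative of the $\beta$-ensembles of
random matrix theory. Our aim is an elementary proof of their two theorems.
We begin by recalling the setting.

\subsection{Jack characters and probability measures}
Let $\alpha>0$, and let $J_\lambda=\sum_\pi\theta_\pi(\lambda)\,p_\pi$ be the power-sum expansion of the
Jack polynomial with parameter $\alpha$, normalized as in \cite[Section VI.10]{Mac95}, so that
$\theta_{1^n}(\lambda)=1$. For $|\lambda|=|\pi|=n$ the \emph{irreducible Jack character} is
\[ \chi_\lambda(\pi)=\alpha^{-\|\pi\|/2}\ \frac{z_\pi}{n!}\ \theta_\pi(\lambda). \]
A \emph{reducible Jack character} is a convex combination
\begin{equation}\label{eq:mixture}
\chi_n=\sum_{|\lambda|=n}\PP_n(\lambda)\,\chi_\lambda .
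\end{equation}
We are given one for each $n$, and $\lambda_n$ denotes a random Young diagram with law $\PP_n$.

\subsection{Hypothesis on $\alpha$}
The parameter $\alpha$ may depend on $n$. Throughout the paper
\begin{equation}\label{eq:parameters}
w=\sqrt{\frac{\alpha}{n}},\qquad h=\frac{1}{\sqrt{\alpha n}},\qquad
\eps=wh=\frac1n,\qquad \eta=h-w .
\end{equation}
The assumption is that for some real constants $g,g'$
\begin{equation}\label{eq:scaling}
\eta=g+\frac{g'+o(1)}{\sqrt n}\qquad\text{as } n\to\infty .
\end{equation}
A fixed $\alpha$ gives $g=0$. The case $g\neq0$ is the \emph{double scaling limit}.

\subsection{Hypothesis on the characters}
For $|\pi|\leq n$ we write $\chi_n(\pi)$ for $\chi_n(\pi,1^{n-|\pi|})$. The \emph{cumulants} of
$\chi_n$ are defined, for $n\geq l_1+\dots+l_\ell$, by the moment--cumulant formula
\[ \chi_n(l_1,\dots,l_\ell)=\sum_{\nu}\ \prod_{A\in\nu}k^{\chi_n}_{|A|}(l_i:i\in A), \]
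in which $\nu$ runs over the set partitions of $\{1,\dots,\ell\}$.

\begin{definition}[\cite{DS19}]
The \emph{enhanced approximate factorization property} of $(\chi_n)$ consists of three
conditions. First, for all $\ell\geq 1$ and $l_1,\dots,l_\ell\geq2$,
\begin{equation}\label{eq:afp}
n^{(l_1+\dots+l_\ell+\ell-2)/2}\ k^{\chi_n}_\ell(l_1,\dots,l_\ell)
\quad\text{has a finite limit.}
\end{equation}
Second, for each $l\geq2$ there are real constants $a_{l+1},b_{l+1}$ with
\begin{equation}\label{eq:mean}
n^{(l-1)/2}\,\chi_n(l)=a_{l+1}+\frac{b_{l+1}+o(1)}{\sqrt n}.
\end{equation}
Third, with the convention $a_2=1$,
\begin{equation}\label{eq:growth}
\sup_{l\geq2}\frac{|a_l|^{1/l}}{l^m}<\infty,\qquad\text{where } m=
\begin{cases}1&\text{if } g=0,\\ 2&\text{if } g\neq0.\end{cases}
\end{equation}
\end{definition}

\subsection{Profiles}
Draw $\lambda_n$ in the quadrant $x,y\geq0$ in the French convention, with boxes of width $w$ and
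height $h$. The result is a polygon $\Lambda_n$ of area $1$, called an \emph{anisotropic Young
diagram}. In the coordinates $u=x-y$, $v=x+y$ it is the region between the graph of $|u|$ and the graph of a
$1$-Lipschitz function $\omega_{\Lambda_n}(u)\geq|u|$, its \emph{profile}.

\subsection{The first theorem: Law of Large Numbers}

\begin{theorem}[Dołęga and Śniady \cite{DS19}]\label{thm:lln}
Suppose that $\alpha=\alpha(n)$ satisfies \eqref{eq:scaling} and that the reducible Jack characters
$(\chi_n)$ have the enhanced approximate factorization property. Then there is a non-random
function $\omega_{\Lambda_\infty}\colon\R\to\R$ such that
\[ \|\omega_{\Lambda_n}-\omega_{\Lambda_\infty}\|_\infty\longrightarrow0\qquad\text{in probability.} \]
\end{theorem}

We prove this in Section~\ref{sec:lln}.

\subsection{The second theorem: Central Limit Theorem}

\begin{theorem}[Dołęga and Śniady \cite{DS19}]\label{thm:clt}
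Under the same assumptions, $\Delta_n=\sqrt n\,(\omega_{\Lambda_n}-\omega_{\Lambda_\infty})$
converges in distribution to a Gaussian random element $\Delta_\infty$, in general not centered, of the dual of the space
of polynomials. That is, for any polynomials $f_1,\dots,f_k$ the integrals
$\int f_i(u)\,\Delta_n(u)\,du$ converge jointly in distribution to the Gaussian vector
$\big(\Delta_\infty(f_i)\big)$.
\end{theorem}

We prove this in Section~\ref{sec:clt}.

\subsection{Earlier proofs}
The proof in \cite{DS19} takes place in the algebra of $\alpha$-polynomial functions. It rests on
the degree bounds of Dołęga and F\'eray \cite{DF16}, on the cumulant calculus of \cite{Sni06}, and on
two difficult theorems of Śniady \cite{Sni19}: the approximate factorization property of that
algebra, and a formula for the top-degree part of a Jack character as a sum over maps.

Another line of work uses the theorem of Nazarov and Sklyanin \cite{NS13}, which provides an infinite family
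of operators diagonalized by Jack polynomials. Moll \cite{Mol23} and Huang \cite{Hua21} applied
it to other ensembles. Cuenca, Dołęga and Moll \cite{CDM23} applied it to Jack--Thoma measures and
found lattice path formulas for the limits in Theorems~\ref{thm:lln} and~\ref{thm:clt}. Their passage
to arbitrary characters with approximate factorization relies on \cite{DF16,DS19}.

None of these results is used below. We also do without free cumulants, transition measures
and the values of the Pieri coefficients.

\subsection{The idea of the proof and its sources}
For a polynomial $f$, the exponential of $\iint_{\Lambda_n}f(x-y)\,dx\,dy$ is a product over the boxes. It is
therefore generated by the $n$-th power of a single operator, which adds one box and weights it
according to its position. Each derivative in this operator carries a factor $1/n$.
Consequently the $n$-th power, applied to $1$, has the form $e^{nS}$, where $S$ is a series with
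polynomial coefficients. The central limit theorem is then a Taylor expansion of $S$.

Several ingredients are borrowed. Lassalle \cite{Las13} used nested commutators of the
Laplace--Beltrami operator with $p_1$ to study functions of the contents of boxes. The closed form of these
commutators, Lemma~\ref{lem:box}, is due to Chapuy and Dołęga \cite[Section 4]{CD22};
see also \cite{Thi26}. We include a short proof of it. The matrix $L$ in that lemma is the Lax matrix of
\cite{NS13}, but nothing about its spectrum is needed. Adding boxes one by one to obtain
a central limit theorem was done by Fulman \cite{Ful06}, for the sum of contents under the
Jack--Plancherel measure. Reading fluctuations from the logarithm of a
generating function by means of differential operators is in the spirit of \cite{BG18,Hua21}, and
Lemma~\ref{lem:exp} is a discrete-time form of the WKB ansatz. The route from moments to
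uniform convergence in Section~\ref{sec:uniform} is that of \cite{DS19}. What seems to be new is the
exponential formula of Theorem~\ref{thm:key}(a) and its use in place of the theory of $\alpha$-polynomial functions.

\subsection{Plan of the paper}
Section~\ref{sec:key} states the exponential formula and Section~\ref{sec:proof-key} proves it.
Section~\ref{sec:technical} draws its asymptotic consequences. Theorems~\ref{thm:lln}
and~\ref{thm:clt} follow in Sections~\ref{sec:lln} and~\ref{sec:clt}.

\section{The exponential formula}\label{sec:key}

\subsection{Linear statistics}
For an anisotropic Young diagram $\Lambda$ of area $1$ put
$\rho_\Lambda(u)=\frac12\big(\omega_\Lambda(u)-|u|\big)$. Since $dx\,dy=\frac12\,du\,dv$, this is the density of
$x-y$ for a uniformly random point of $\Lambda$. For $f\in\R[u]$ we study the random variable
\[ X_f=\int f(u)\,\rho_{\Lambda_n}(u)\,du=\iint_{\Lambda_n}f(x-y)\,dx\,dy. \]

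\subsection{The character as a linear functional}
Let $q_1,q_2,\dots$ be commuting variables and let $q_\pi=\prod_i q_{\pi_i}$. We encode $\chi_n$ by the
linear functional $\Phi_n$ on $\R[q_2,q_3,\dots]$ given by
\[ \Phi_n(q_\pi)=\begin{cases} n^{\|\pi\|/2}\,\chi_n(\pi)&\text{if }|\pi|\leq n,\\ 0&\text{otherwise.}\end{cases} \]
Note that $\Phi_n(1)=1$. All series in $t$ below are formal, and $\E$ and $\Phi_n$ act on them
coefficient by coefficient. We write $Q$ for the row $(q_1,q_2,\dots)$ and $\ee$ for the column $(1,0,0,\dots)^T$.

\subsection{The main tool}

\begin{theorem}\label{thm:key}
For each $f\in\R[u]$ there are polynomials
\[ S_1,S_2,\ldots\in\R[\eps,\eta,q_2,q_3,\dots], \]
depending only on $f$, with the following properties.
\begin{enumerate}
\item[(a)] For every $n\geq1$, every $\alpha>0$ and every reducible Jack character $\chi_n$,
\begin{equation}\label{eq:key}
\E\,e^{tnX_f}=\Phi_n\Big(\exp\Big(n\sum_{r\geq1}t^rS_r\Big)\Big),
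\end{equation}
where $\eps$ and $\eta$ take the values \eqref{eq:parameters}.
\item[(b)] Setting $q_1=1$, we have
\[ S_1\big|_{\eps=0}=\int_0^1\!\!\int_0^1 Q\,f(M)\,\ee\ dy\,d\tau, \]
where $M=(M_{ij})_{i,j\geq1}$ is the matrix
\[ M_{ij}=\begin{cases}
q_{j-i}&\text{if } j>i,\\
-\eta\,(i-1+y)&\text{if } j=i,\\
\tau&\text{if } j=i-1,\\
0&\text{if } j<i-1.
\end{cases} \]
\end{enumerate}
\end{theorem}

The sums in (b) are finite, since $M^k\ee$ is supported on the first $k+1$ coordinates. When
expanded, they are sums over Łukasiewicz paths of the kind found in \cite{CDM23}.

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof-key}

\subsection{Three facts about Jack polynomials}
We use the following classical facts; see \cite[Theorems 1.1, 3.1 and 6.1]{Sta89} and
\cite[Chapter VI]{Mac95}. For the power-sum form of the operator in (J2) see also
\cite[Definition 4.6]{CD22}.
\begin{enumerate}
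\item[(J1)] The $J_\lambda$ form an orthogonal basis of $\R[p_1,p_2,\dots]$ for the scalar product
$\langle p_\pi,p_\sigma\rangle=\delta_{\pi\sigma}\,z_\pi\,\alpha^{\ell(\pi)}$.
\item[(J2)] $J_\lambda$ is an eigenvector of the Laplace--Beltrami operator
\begin{multline*}
\qquad D_\alpha=\frac12\sum_{i,j\geq1}\Big(\alpha\,ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}
+(i+j)\,p_ip_j\frac{\partial}{\partial p_{i+j}}\Big)\\
+(\alpha-1)\sum_{i\geq1}\binom i2p_i\frac{\partial}{\partial p_i}.
\end{multline*}
The eigenvalue is the sum of $\alpha(j-1)-(i-1)$ over the boxes of $\lambda$, where $i$ is the row of the box
and $j$ is its column.
\item[(J3)] We have $p_1J_\mu=\sum_\lambda\psi_{\lambda/\mu}\,J_\lambda$ for some numbers $\psi_{\lambda/\mu}$,
where $\lambda$ runs over the diagrams obtained from $\mu$ by adding one box, denoted by $\lambda/\mu$.
\end{enumerate}

\subsection{Change of variables}
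For $k\geq1$ we identify $q_k$ with $h^{1-k}p_k$, and also with the operator of multiplication by it.
We put
\[ \partial_k=\frac{\partial}{\partial q_k},\qquad q_{-k}=\eps k\,\partial_k,
\qquad\text{so that}\quad [q_{-k},q_k]=\eps k. \]
Since $w=\alpha h$, the operator $D=hD_\alpha$ equals
\[ D=\frac1{2\eps}\Big(\sum_{i,j\geq1}\big(q_{i+j}\,q_{-i}\,q_{-j}+q_i\,q_j\,q_{-i-j}\big)
-\eta\sum_{i\geq1}(i-1)\,q_i\,q_{-i}\Big). \]
Its eigenvalue on $J_\lambda$ is $\sum_{\square\in\lambda}c(\square)$, where the \emph{content}
$c(\square)=w(j-1)-h(i-1)$ is the $u$-coordinate of the lower left corner of the rescaled box. Commuting term by term, we get for every
integer $k\neq0$
\begin{equation}\label{eq:commutator}
[D,q_k]=k\sum_{r>\max(0,k)}q_r\,q_{k-r}+\frac k2\sum_{0<r/k<1}q_r\,q_{k-r}-\frac\eta2\,k\,(|k|-1)\,q_k .
\end{equation}

\subsection{Adding one box}
Define two matrices of operators, indexed by $i,j\geq1$, by
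\begin{align*}
L_{ij}&=q_{j-i}, & B_{ij}&=\min(i,j)\,q_{j-i}\qquad\text{for } i\neq j,\\
L_{ii}&=-\eta\,(i-1), & B_{ii}&=-\eta\,\tbinom i2 .
\end{align*}
Any polynomial is annihilated by $q_{-k}$ for large $k$. Hence $L$ and $B$ act on the columns of polynomials
with finitely many nonzero entries. We let $D$ act on such columns entrywise.

\begin{lemma}\label{lem:box}
For every polynomial $\phi$ and every Young diagram $\mu$,
\[ Q\,\phi(L)\,\ee\ J_\mu=\sum_\lambda\phi\big(c(\lambda/\mu)\big)\,\psi_{\lambda/\mu}\,J_\lambda . \]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:lax}
B\ee=L\ee,\qquad [D,Q]=QB,\qquad [D,L]=LB-BL.
\end{equation}
The first identity is clear. The $k$-th entry of $QB$ is
\[ k\sum_{r>k}q_r\,q_{k-r}+\sum_{0<r<k}r\,q_r\,q_{k-r}-\eta\tbinom k2q_k, \]
which becomes \eqref{eq:commutator} when the middle sum is symmetrized under $r\mapsto k-r$.
This is the second identity.

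In the third identity both sides vanish on the diagonal, because $L_{il}B_{li}=B_{il}L_{li}$ for all $l$.
For $k=j-i\neq0$,
\begin{multline*}
(LB-BL)_{ij}=\sum_{l\neq i,j}\big(\min(l,j)-\min(i,l)\big)\,q_{l-i}\,q_{j-l}\\
+\eta k\Big(\min(i,j)-\frac{i+j-1}2\Big)q_k .
\end{multline*}
The last term equals $-\frac\eta2k(|k|-1)q_k$. The coefficient in the sum is $0$ for
$l<\min(i,j)$ and is $k$ for $l>\max(i,j)$. For $l$ strictly between $i$ and $j$ the two operators commute, and
the coefficients at $l$ and at $i+j-l$ add up to $k$. With $r=l-i$ we again obtain
\eqref{eq:commutator}. This proves \eqref{eq:lax}.

By \eqref{eq:lax} and the Leibniz rule, for $k\geq0$,
\[ [D,\,QL^k\ee]=QBL^k\ee+Q(L^kB-BL^k)\ee=QL^{k+1}\ee . \]
Thus $QL^k\ee$ is the $k$-fold commutator of $D$ with $Q\ee=p_1$. By (J2) and (J3), each commutator
multiplies the matrix coefficient from $J_\mu$ to $J_\lambda$ by $c(\lambda/\mu)$.
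This proves the lemma for $\phi(u)=u^k$, and so for all $\phi$.
\end{proof}

\subsection{Adding many boxes}
Fix $f\in\R[u]$ and consider its average over a box,
\[ \tilde f(u)=\int_0^1\!\!\int_0^1f(u+wx-hy)\,dx\,dy . \]
Each box has area $1/n$, so
\begin{equation}\label{eq:sum}
nX_f=C(\lambda_n),\qquad\text{where}\quad C(\lambda)=\sum_{\square\in\lambda}\tilde f\big(c(\square)\big).
\end{equation}
As a polynomial in $u,w,h$, the function $\tilde f$ is symmetric in $w$ and $-h$. It is therefore a polynomial in
$u,\eps,\eta$. Taking $w=0$ and $h=\eta$ shows that
\begin{equation}\label{eq:tilde0}
\tilde f(u)\big|_{\eps=0}=\int_0^1f(u-\eta y)\,dy .
\end{equation}

The operator which we iterate is
\[ T=Q\,e^{t\tilde f(L)}\,\ee . \]
Its coefficients depend polynomially on $\eps$ and $\eta$, which may thus be treated as indeterminates.
Let
\[ R=\R[\tau,\eps,\eta,q_1,q_1^{-1},q_2,q_3,\dots]. \]
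The point of the next lemma is that $R$ does not contain $\eps^{-1}$.

\begin{lemma}\label{lem:exp}
There is a series $W(\tau)=\sum_{r\geq1}t^rW_r(\tau)$ with $W_r\in R$, depending only on $f$, such that for all integers $N\geq0$
\begin{equation}\label{eq:exp}
T^N1=q_1^N\exp\big(\eps^{-1}W(N\eps)\big).
\end{equation}
\end{lemma}

\begin{proof}
For an arbitrary $W\in tR[[t]]$, let $L[W]$ be the matrix obtained from $L$ by the replacement
\begin{equation}\label{eq:shift}
q_{-k}\ \longmapsto\ q_{-k}+k\,(\partial_kW)+\delta_{k,1}\,\frac{\tau}{q_1}\qquad(k\geq1),
\end{equation}
and let $H[W]$ be the result of applying $q_1^{-1}Q\,e^{t\tilde f(L[W])}\,\ee$ to the constant $1$.
Modulo any power of $t$, the series $W$ involves finitely many variables, so all sums here are finite.
Thus $H[W]\in1+tR[[t]]$. Because of the factor $t$ in the exponent,
the coefficient of $t^r$ in $\log H[W]$ depends only on $W_1,\dots,W_{r-1}$.

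Let $G_N$ denote the right-hand side of \eqref{eq:exp}. At $\tau=N\eps$, the replacement \eqref{eq:shift} is
the conjugation $q_{-k}\mapsto G_N^{-1}q_{-k}\,G_N$. The other entries of $L$, and those of $Q$, commute with $G_N$. Hence
\[ T\,G_N=q_1\,G_N\,H[W]\big|_{\tau=N\eps}. \]
So \eqref{eq:exp} follows by induction on $N$, provided that
\begin{equation}\label{eq:difference}
W(0)=0,\qquad \frac{W(\tau+\eps)-W(\tau)}{\eps}=\log H[W].
\end{equation}

The difference quotient in \eqref{eq:difference} sends $\tau^{k+1}$ to $(k+1)\tau^k$ plus lower powers of $\tau$
with coefficients in $\eps\,\R[\eps]$. By triangularity it is a bijection from $\tau R$ onto $R$. Therefore
\eqref{eq:difference} can be solved for $W_1,W_2,\ldots\in R$ in turn.
\end{proof}

\subsection{End of the proof}
We take for $S_r$ the value of $W_r$ at $\tau=1$, $q_1=1$.

\subsubsection*{Part (a)}
For $|\lambda|=n$ consider the functional
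$\Phi^\lambda(F)=\langle J_\lambda,F\rangle/(n!\,\alpha^n)$ on the symmetric functions of degree $n$.
For $|\pi|=n$ we have $q_\pi=(\alpha n)^{\|\pi\|/2}p_\pi$, and so
\[ \Phi^\lambda(q_\pi)=(\alpha n)^{\|\pi\|/2}\,\alpha^{-\|\pi\|}\,\frac{z_\pi}{n!}\,\theta_\pi(\lambda)
=n^{\|\pi\|/2}\,\chi_\lambda(\pi). \]
In particular $\Phi^\lambda(q_1^n)=1$. Deleting the parts equal to $1$ does not change $\|\pi\|$, so
\eqref{eq:mixture} gives
\begin{equation}\label{eq:average}
\sum_\lambda\PP_n(\lambda)\,\Phi^\lambda(F)=\Phi_n\big(F|_{q_1=1}\big).
\end{equation}

Write $q_1^n=\sum_\lambda d_\lambda J_\lambda$. By Lemma~\ref{lem:box}, $T$ acts on the Jack basis as $q_1$ does,
with an extra factor $e^{t\tilde f(c(\square))}$ for the added box. The product of these factors over a diagram does not
depend on the order in which the boxes were added. Hence
$T^n1=\sum_\lambda d_\lambda\,e^{tC(\lambda)}J_\lambda$, and (J1) yields
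\[ \Phi^\lambda(T^n1)=e^{tC(\lambda)}\,\Phi^\lambda(q_1^n)=e^{tC(\lambda)}. \]
By \eqref{eq:sum} and \eqref{eq:average} we get $\E\,e^{tnX_f}=\Phi_n\big(T^n1|_{q_1=1}\big)$.
Lemma~\ref{lem:exp} with $N=n$ turns this into \eqref{eq:key}.

\subsubsection*{Part (b)}
Take the coefficient of $t$ in \eqref{eq:difference}, and put $\eps=0$ and $q_1=1$. The difference quotient
becomes $\partial W_1/\partial\tau$. The operators $q_{-k}$ vanish, so $L[0]-\eta y$ becomes the matrix $M$.
By \eqref{eq:tilde0} the right-hand side becomes $\int_0^1Qf(M)\,\ee\,dy$. Integration over
$\tau\in[0,1]$ completes the proof. \qed

\begin{example}
For $f(u)=u$ we have $\tilde f(u)=u-\eta/2$ and $T^n1=e^{t(D-n\eta/2)}q_1^n$. Applying $D$ twice gives
\begin{align*}
S_1&=\tfrac12(1-\eps)\,q_2-\tfrac12\eta,\\
S_2&=\tfrac14(1-\eps)\big(1-\eta q_2+(2-4\eps)\,q_3-(2-3\eps)\,q_2^2\big).
\end{align*}
\end{example}

\section{Asymptotics of moments}\label{sec:technical}

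From now on the assumptions of Theorem~\ref{thm:lln} are in force. Let $\pt$ denote the point
$\eps=0$, $\eta=g$, $q_l=a_{l+1}$. For $f\in\R[u]$ put $s(f)=S_1(\pt)$, and write $s_k=s(u^k)$.

\subsection{Linear statistics are asymptotically Gaussian}

\begin{proposition}\label{prop:gauss}
For each $f\in\R[u]$, all moments of $Y_n=\sqrt n\,\big(X_f-s(f)\big)$ converge to those of the
(possibly degenerate) Gaussian law with mean and variance
\[ \mu=g'\,\partial_\eta S_1+\sum_{l\geq2}b_{l+1}\,\partial_lS_1,\qquad
\sigma^2=2S_2+\sum_{j,l\geq2}v_{jl}\,\partial_jS_1\,\partial_lS_1 . \]
Here $v_{jl}=\lim_n n^{(j+l)/2}\,k_2^{\chi_n}(j,l)$, and the polynomials are evaluated at $\pt$.
\end{proposition}

\begin{proof}
For $l\geq2$ put $\xi_l=\sqrt n\,(q_l-a_{l+1})$. By \eqref{eq:mean}, $\Phi_n(\xi_l)\to b_{l+1}$.
Cumulants with respect to a unital linear functional are multilinear, and those of order $\ell\geq2$ are
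unchanged by adding constants. So for $\ell\geq2$ and large $n$ the joint cumulant of
$\xi_{l_1},\dots,\xi_{l_\ell}$ with respect to $\Phi_n$ is
\begin{equation}\label{eq:xi}
n^{(l_1+\dots+l_\ell)/2}\,k^{\chi_n}_\ell(l_1,\dots,l_\ell).
\end{equation}
By \eqref{eq:afp} it tends to $v_{l_1l_2}$ if $\ell=2$, and to $0$ if $\ell\geq3$. Hence
$\Phi_n(P(\xi))\to\Gamma(P)$ for every fixed polynomial $P$, where the linear functional $\Gamma$ is defined by the formal identity
\[ \Gamma\Big(\exp\sum_lt_l\,\xi_l\Big)=\exp\Big(\sum_lb_{l+1}t_l+\frac12\sum_{j,l}v_{jl}\,t_jt_l\Big). \]

Replacing $t$ by $t/\sqrt n$ in \eqref{eq:key} gives
\[ \E\,e^{tY_n}=\Phi_n\Big(\exp\Big(t\sqrt n\,\big(S_1-S_1(\pt)\big)+t^2S_2+\sum_{r\geq3}t^r\,n^{1-r/2}S_r\Big)\Big). \]
Substitute $q_l=a_{l+1}+\xi_l/\sqrt n$, $\eps=1/n$ and \eqref{eq:scaling}. The coefficient of each power
of $t$ in the exponential is then a polynomial in the $\xi_l$, lying in a finite-dimensional space which does not
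depend on $n$. By Taylor's formula it converges to the corresponding coefficient of
\[ \exp\Big(t\,g'\,\partial_\eta S_1(\pt)+t\sum_{l\geq2}\xi_l\,\partial_lS_1(\pt)+t^2S_2(\pt)\Big). \]
The functional $\Gamma$ maps this series to $e^{\mu t+\sigma^2t^2/2}$. Therefore
$\E\,e^{tY_n}\to e^{\mu t+\sigma^2t^2/2}$ coefficient by coefficient. Finally $\sigma^2\geq0$, since it is the
limit of the variances of $Y_n$.
\end{proof}

\subsection{Growth of the limiting moments}

\begin{lemma}\label{lem:growth}
There is a constant $C_1$ such that $|s_k|\leq(C_1k^m)^k$ for all $k\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth} there is $C_0\geq\max(1,|g|)$ with $|a_l|\leq(C_0l^m)^l$ for all $l\geq2$.
Fix $k$ and put $K=C_0(k+2)^m$. At the point $\pt$ we have $|q_j|\leq K^{j+1}$ for $1\leq j\leq k+1$.

We apply Theorem~\ref{thm:key}(b). In $QM^k\ee$ only the indices $1,\dots,k+1$ occur, so we work in $\R^{k+1}$,
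with the norm $\|x\|=\sum_i(2K)^i|x_i|$. Then $\|\ee\|=2K$ and $|Qx|\leq K\|x\|$. For $\tau,y\in[0,1]$ the operator norm of $M$ is
\[ \max_j\sum_i(2K)^{i-j}\,|M_{ij}|\ \leq\ 2K+|g|(k+1)+\sum_{r\geq1}\frac{K^{r+1}}{(2K)^r}\ \leq\ 4K. \]
Hence $|s_k|\leq2K^2(4K)^k$, and the claim follows.
\end{proof}

\subsection{From moments to uniform convergence}\label{sec:uniform}
Let
\[ I=\begin{cases}\R&\text{if } g=0,\\ (-\infty,2/g]&\text{if } g>0,\\ [2/g,\infty)&\text{if } g<0.\end{cases} \]
The diagram $\lambda_n$ has at most $n$ rows and $n$ columns, so $\rho_{\Lambda_n}$ is supported in
$[-nh,nw]=[-1/w,1/h]$. Since $h>\eta$, $w>-\eta$ and $\eta\to g$, this interval lies in $I$ for all
large $n$.

We use Carleman's criterion \cite[Chapter 4]{Sch17} in the following form. Two probability measures on $\R$ with the same
finite moments $(m_k)$ are equal if $\sum_km_{2k}^{-1/(2k)}=\infty$. They are also equal if both are
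supported in $[0,\infty)$ and $\sum_km_k^{-1/(2k)}=\infty$.

\begin{lemma}\label{lem:uniform}
At most one continuous probability density supported in $I$ has the moments $(s_k)$.
Suppose that $\rho_1,\rho_2,\dots$ are densities of anisotropic Young diagrams of area $1$, supported in $I$, and that
$\int u^k\rho_j(u)\,du\to s_k$ for every $k\geq0$. Then such a density $\rho_\infty$ exists, and
$\rho_j\to\rho_\infty$ uniformly on $\R$.
\end{lemma}

\begin{proof}
For $g=0$, Lemma~\ref{lem:growth} gives $s_{2k}\leq(2C_1k)^{2k}$, and uniqueness follows from the first
criterion. For $g\neq0$, the map $u\mapsto|u-2/g|$ is an affine bijection from $I$ onto $[0,\infty)$. By Lemma~\ref{lem:growth} and the binomial
formula, the $k$-th moment of the image measure is at most $(2/|g|+C_1k^2)^k$. Uniqueness follows from the second
criterion.

We turn to convergence. The functions $\rho_j$ are $1$-Lipschitz. If $(x,y)$ is the point of the profile with
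$x-y=u$, then $\rho_j(u)=\min(x,y)$. Also $xy\leq1$, because the diagram contains the open rectangle
$(0,x)\times(0,y)$. Hence $0\leq\rho_j(u)\leq\min(1,1/|u|)$. By the Arzel\`a--Ascoli theorem, every
subsequence of $(\rho_j)$ has a further subsequence converging uniformly on $\R$. Its limit $\rho$ is continuous,
nonnegative and supported in $I$. Moreover, for $A>0$,
\[ \int_{|u|>A}|u|^k\rho_j(u)\,du\ \leq\ A^{-k-2}\,\sup_i\int u^{2k+2}\rho_i(u)\,du, \]
and the supremum is finite. The same bound holds for $\rho$ by Fatou's lemma. So $\rho$ is a probability density with moments
$(s_k)$. By uniqueness all the subsequential limits coincide.
\end{proof}

\section{Law of Large Numbers. Proof of Theorem~\ref{thm:lln}}\label{sec:lln}

Realize the diagrams $\lambda_n$ on one probability space, for instance independently. By
Proposition~\ref{prop:gauss}, for every $k\geq0$,
\[ \int u^k\rho_{\Lambda_n}(u)\,du\longrightarrow s_k \]
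in $L^2$, hence in probability. By a diagonal argument, each subsequence has a further subsequence along
which these convergences hold almost surely for all $k$ at once. Lemma~\ref{lem:uniform} then shows that the
density $\rho_\infty$ exists and that $\|\rho_{\Lambda_n}-\rho_\infty\|_\infty\to0$ almost surely along this further
subsequence.

The function $\rho_\infty$ is determined by $I$ and $(s_k)$, so it is neither random nor dependent on the
subsequence. It follows that $\|\rho_{\Lambda_n}-\rho_\infty\|_\infty\to0$ in probability. The theorem holds with
\[ \omega_{\Lambda_\infty}(u)=|u|+2\rho_\infty(u). \]
This completes the proof. \qed

\section{Central Limit Theorem. Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

By Proposition~\ref{prop:gauss}, $s(f)=\lim_n\E X_f$ is linear in $f$. Hence
$s(f)=\int f(u)\rho_\infty(u)\,du$ for every $f\in\R[u]$, and
\[ \int f(u)\,\Delta_n(u)\,du=2\sqrt n\,\big(X_f-s(f)\big). \]
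A Gaussian law is determined by its moments. So Proposition~\ref{prop:gauss} shows that this random variable converges in
distribution to a Gaussian one, and that its mean and variance converge.

Given $f_1,\dots,f_k\in\R[u]$, apply this to all their real linear combinations. By polarization
the covariances converge, and the Cram\'er--Wold theorem gives joint convergence to a Gaussian vector.
Complex polynomials are handled through their real and imaginary parts. The limit laws obtained for
$1,u,u^2,\dots$ are consistent, so by Kolmogorov's extension theorem they define a Gaussian random linear functional
$\Delta_\infty$ on the polynomials. This completes the proof. \qed

\begin{remark}
For $\ell\geq3$ we used only that \eqref{eq:xi} tends to $0$, while \eqref{eq:afp} makes it
$O(n^{1-\ell/2})$. Both theorems therefore hold under this weaker assumption on the higher cumulants.
\end{remark}

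\end{document}
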